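\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimC}{\dim_{\mathrm C}}
\newcommand{\lH}{\ell_{\mathrm H}}
\newcommand{\lP}{\ell_{\mathrm P}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Measures of Conformal Dimension Zero]{Measures of Conformal Dimension Zero and Sharp Quasisymmetric Dimension Reduction}
\author{Claude}
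\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang showed that a locally finite Borel measure has conformal dimension zero or infinity. We determine which value occurs, in terms of a local dimension weighted by the gaps of the space. The dichotomy and the criterion hold for the upper and lower Hausdorff and packing dimensions; for the lower Hausdorff dimension this answers a question of Qiu and Wang. The main tool is a sharp reduction theorem: a finite Hausdorff dimension of a probability measure can be divided by exactly $\beta>1$ with distortion $C\max\{t^a,t^b\}$ whenever $0<a<1$ and $b>\beta$, and neither endpoint is allowed. We also show that in any metric space a set of dimension $s<\infty$ can be compressed to dimension at most $p$ outside a set of Hausdorff dimension at most $s-1+p$. This fails with $s-1$ in place of $s-1+p$.
\end{abstract}
\maketitle

\section{Introduction}

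\subsection{Background and main results}

We first fix notation. In a metric space $(X,d)$, the open ball is written $B_d(x,r)$ and Hausdorff dimension is written $\dimH^d$. The \emph{packing dimension} $\dimP^dE$ is the infimum of those $s$ for which $E$ is a countable union of sets of upper box dimension at most $s$. We drop $d$ when no confusion can arise. A second metric $D$ on $X$ is \emph{quasisymmetric to $d$}, with \emph{distortion} $\eta$, if $\eta$ is a homeomorphism of $[0,\infty)$ and
\[
 \frac{D(x,y)}{D(x,z)}\le\eta\Bigl(\frac{d(x,y)}{d(x,z)}\Bigr)
 \qquad\text{for all distinct }x,y,z\in X.
\]
This is an equivalence relation, and equivalent metrics have the same topology. Up to isometry, the spaces $(X,D)$ are exactly the quasisymmetric images of $X$.

Let $\mu$ be a Borel measure on $X$ with support $S$. As in \cite{QW}, we assume unless stated otherwise that $\mu$ is nonzero and locally finite and that $\mu(X\setminus S)=0$. We make two choices, each kept fixed within a statement. First, $\dim$ stands for either $\dimH$ or $\dimP$. Second, a Borel set is called \emph{large} either if its complement is $\mu$-null (the \emph{upper convention}) or if it has positive measure (the \emph{lower convention}). Put
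\[
 \dim^d\mu=\inf\{\dim^dE:E\text{ is large}\},\qquad
 \dimC\mu=\inf_D\dim^D\mu,
\]
where $D$ runs over the metrics on $X$ quasisymmetric to $d$. This gives four dimensions of $\mu$ and four \emph{conformal dimensions}. The choice $X=S$, $\dim=\dimH$, with the upper convention, is the definition of Bate and Orponen \cite{BO}, modeled on Pansu's conformal dimension of a space \cite{P}.

For that definition, the value zero was obtained by Tukia for Lebesgue measure on an interval \cite{T}, by Orponen for all measures on $\R$ \cite{O}, by Bate and Orponen for certain product measures \cite{BO}, and by Romney for Lebesgue measure on $\R^n$ \cite{R}. Qiu and Wang then proved that $\dimC\mu\in\{0,\infty\}$ for every $\mu$ \cite[Theorem~1.1]{QW}. Their theorem leaves two questions. The first is raised at the end of \cite[Section~1]{QW}.

\medskip
\noindent\textit{\textbf{Question 1.} Does the dichotomy hold for the lower Hausdorff dimension?}

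\medskip
\noindent\textit{\textbf{Question 2.} Can one tell from $(X,d,\mu)$ which of the two values occurs?}
\medskip

For $x\in S$, let $\lH^d(\mu,x)$ and $\lP^d(\mu,x)$ be the lower and upper limits of $\log\mu(B_d(x,r))/\log r$ as $r\downarrow0$. We write $\ell^d(\mu,x)$ for the one that matches $\dim$. These local dimensions do not answer Question~2, since an infinite local dimension can become finite if $X$ has wide gaps. We measure gaps by
\[
 \gamma(x,t)=\frac1t\inf\bigl(\{1\}\cup\{d(x,y):y\in X,\ d(x,y)>t\}\bigr),
 \qquad 0<t\le1.
\]
Note that $1\le\gamma(x,t)\le1/t$, and that $t\gamma(x,t)$ is nondecreasing in $t$ and upper semicontinuous in $x$. A \emph{gauge} is a nondecreasing function $\Phi:[1,\infty)\to[1,\infty)$. For a gauge $\Phi$, set
\[
 T_\Phi(x,r)=\int_r^1\Phi(\gamma(x,t))\,\frac{dt}t .
\]
The \emph{gap-weighted local dimension} at $x\in S$ is
\[
 \lambda^\Phi(\mu,x)=\liminf_{r\downarrow0}\frac{-\log\mu(B_d(x,r))}{T_\Phi(x,r)}
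\]
if $\dim=\dimH$, and the corresponding upper limit if $\dim=\dimP$. For $\Phi\equiv1$ it equals $\ell^d(\mu,x)$. Our main theorem answers both questions.

\begin{theorem}\label{thm:main}
Let $\mu$ be a locally finite Borel measure on a metric space $(X,d)$. For each of the four dimensions, $\dimC\mu\in\{0,\infty\}$. Moreover, $\dimC\mu=0$ if and only if there are a gauge $\Phi$ and a large separable set $A\subset S$ such that
\begin{equation}\label{eq:criterion}
 \sup_{x\in A}\lambda^\Phi(\mu,x)<\infty.
\end{equation}
\end{theorem}

In general the search over gauges cannot be replaced by a Borel condition on $\mu$; see Proposition~\ref{prop:nonborel}. In several cases, however, the gauge disappears. Put $G(x)=\limsup_{t\downarrow0}\gamma(x,t)$, and let $U=\{G<\infty\}$ be the Borel set of points at which $X$ is \emph{uniformly perfect}.

\begin{corollary}\label{cor:main}
The following hold for both Hausdorff and packing dimension.
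\begin{enumerate}
\item[(i)] Suppose that $G$ is bounded on $S$, as it is when $X$ is connected and not a point. Under either convention, $\dimC\mu=0$ if and only if $\dim^d\mu<\infty$.
\item[(ii)] Under the lower convention, $\dimC\mu=0$ if and only if $S$ contains a separable Borel set of positive measure at each point of which $x\notin U$ or $\ell^d(\mu,x)<\infty$.
\item[(iii)] Under the upper convention, some metric $D$ quasisymmetric to $d$ has $\dim^D\mu=0$ if and only if $S$ is separable and $\ell^d(\mu,x)=0$ for $\mu$-almost every $x\in U$.
\end{enumerate}
\end{corollary}

The example with $\dimC\mu=\infty$ in \cite{QW} is nonseparable. The corollary shows that both values occur for probability measures on compact spaces.

\medskip
\noindent\textit{Example 1.} Give $[0,1]^\N$ the metric $\sup_k2^{-k}|x_k-y_k|$ and the product of Lebesgue measures. The space is connected and $\lH=\infty$ everywhere. All four conformal dimensions are therefore infinite.

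\medskip
\noindent\textit{Example 2.} Let $N_k\ge2$ and $1=\rho_0>\rho_1>\cdots\to0$. Give $\prod_{k\ge1}\{1,\dots,N_k\}$ the uniform product measure, and put $d(x,y)=\rho_m$ when exactly the first $m$ coordinates agree before the first disagreement. If $\rho_m/\rho_{m+1}$ is unbounded, then $U=\varnothing$, so all four conformal dimensions are zero and are attained, however fast $N_k$ grows. If $\rho_m=2^{-m}$, the Hausdorff versions vanish exactly when $m^{-1}\log(N_1\cdots N_m)$ has a bounded subsequence, and the packing versions exactly when this sequence is bounded.

\medskip
Theorem~\ref{thm:main} follows from two results. The first shows that a quasisymmetric metric can act on the dimension of a measure as $d^\beta$ would, although $d^\beta$ is usually not a metric when $\beta>1$.

\begin{theorem}\label{thm:reduction}
Let $0<a<1<\beta<b$, $0\le s<\infty$ and $\varepsilon>0$. There is $C=C(a,b,\beta,s,\varepsilon)$ with the following property. For every probability measure $\mu$ on a metric space $(X,d)$, there is a metric $D$ on $X$, quasisymmetric to $d$ with distortion $C\max\{t^a,t^b\}$, such that
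\begin{equation}\label{eq:holder}
 C^{-1}d(x,y)^\beta\le D(x,y)\le Cd(x,y)^a\qquad\text{if }d(x,y)\le1,
\end{equation}
and, for $\mu$-almost every $x$,
\begin{align}
 \lH^D(\mu,x)&=\beta^{-1}\lH^d(\mu,x)&&\text{if }\lH^d(\mu,x)\le s,\label{eq:redH}\\
 \lP^D(\mu,x)&\le(1+\varepsilon)\beta^{-1}\lP^d(\mu,x)&&\text{if }\lP^d(\mu,x)\le s.\label{eq:redP}
\end{align}
In particular, under the upper convention, $\dimH^D\mu=\beta^{-1}\dimH^d\mu$ whenever $\dimH^d\mu\le s$.
\end{theorem}

This sharpens \cite[Theorem~1.3]{QW}, which makes $\dimH\mu$ small when $X$ is separable and $\mu$ has full support. The range of exponents is optimal: by Proposition~\ref{prop:exponents}, both $a=1$ and $b=\beta$ fail for Lebesgue measure on $[0,1]$. We do not know whether $\varepsilon$ is needed in \eqref{eq:redP}.

The second result identifies the gap-weighted local dimensions, up to constant factors, with the smallest local dimensions that quasisymmetric metrics can produce.

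\begin{theorem}\label{thm:gaps}
Let $(X,d)$ be a metric space.
\begin{enumerate}
\item[(i)] For every metric $D$ quasisymmetric to $d$ there is a gauge $\Phi$ such that $\lambda^\Phi(\mu,x)\le\ell^D(\mu,x)$ for all $\mu$ and all $x\in S$.
\item[(ii)] For every gauge $\Phi$ there is a metric $D$ quasisymmetric to $d$ such that $\ell^D(\mu,x)\le\Phi(9)\lambda^\Phi(\mu,x)$ for all $\mu$ and all $x\in S$.
\end{enumerate}
\end{theorem}

The choice of weights in the proof of Theorem~\ref{thm:reduction} follows Qiu and Wang: one takes random partitions adapted to $\mu$, telescopes the probabilities of lying near a boundary, and applies the strong law. Such partitions originate in \cite{CKR,FRT}; see \cite{NT} for a version with measures. The construction of the metric is different. In \cite{QW} it comes from a weighted hyperbolic filling, as in \cite{CP,MT}. Here we flatten bump functions on the cells of all finer partitions, as one builds the Cantor function, and take a weighted supremum of their oscillations. This needs no separability, completeness or boundedness, and it gives two-sided control of $D$. The idea behind Theorem~\ref{thm:gaps}, that gaps are what allow quasisymmetric maps to escape power bounds, goes back at least to Trotsenko and V\"ais\"al\"a \cite{TV}.

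\medskip
The same construction controls much more than a set of full measure.

\begin{theorem}\label{thm:singular}
Let $A$ be a subset of a metric space $(X,d)$ with $s=\dim^dA<\infty$, and let $p>0$. There are a metric $D$ on $X$, quasisymmetric to $d$, and a Borel set $F\subset X$ such that
\[
 \dim^D(A\setminus F)\le p\qquad\text{and}\qquad\dimH^dF\le s-1+p.
\]
If $s-1+p<0$, the second assertion means that $F=\varnothing$.
\end{theorem}

For Hausdorff dimension, the case $A=X=[0,1]^n$ is \cite[Theorem~1.4]{QW}, and the case $s<1$ is Kovalev's theorem that conformal dimension omits $(0,1)$ \cite{K06}. A related reduction by random bi-H\"older maps, which are not required to be quasisymmetric, appears in \cite{K26}. Proposition~\ref{prop:sharp} shows that $s-1+p$ cannot be replaced by $s-1$ for any $s\ge1$.

Theorem~\ref{thm:singular} extends the conclusion $\dimC\mu=0$ to measures that are not even $\sigma$-finite.

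\begin{corollary}\label{cor:general}
Use the upper convention, and let $\mu$ be any nonzero Borel measure on a metric space. Suppose that $\dim\mu<t+1$ for some $t\ge0$, and that $\mu$ vanishes on all Borel sets of Hausdorff dimension less than $t$. Then $\dimC\mu=0$. In particular, no Borel measure has $0<\dimC\mu<1$.
\end{corollary}

\begin{proof}
Take a set $A$ of full measure with $s=\dim A<t+1$, and apply Theorem~\ref{thm:singular} with any $p<t+1-s$. The set $F$ is null, so $\dimC\mu\le p$. For the last assertion take $t=0$, after passing to a metric in which $\dim\mu<1$.
\end{proof}

For example, if $0\le t\le n$, then $\mathcal H^t$ on $[0,1]^n$ has conformal dimension zero exactly when $t>n-1$. The converse direction is Proposition~\ref{prop:sharp}.

\subsection{Theorems~\ref{thm:reduction} and~\ref{thm:gaps} imply Theorem~\ref{thm:main}}

The deduction uses the standard relation between local and global dimensions, recalled in Lemma~\ref{lem:local}.

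\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\dimC\mu<\infty$. Choose a metric $D$ quasisymmetric to $d$ and a large set $E$ with $s=\dim^DE<\infty$. By Lemma~\ref{lem:local}(ii), $E$ is separable, and $\ell^D(\mu,\cdot)\le s$ on a Borel set $A\subset E\cap S$ with $\mu(E\setminus A)=0$. The set $A$ is large, and Theorem~\ref{thm:gaps}(i) gives \eqref{eq:criterion}.

It remains to show that \eqref{eq:criterion} implies $\dimC\mu=0$. By Theorem~\ref{thm:gaps}(ii), there are a metric $D_1$ quasisymmetric to $d$ and $s<\infty$ with $\ell^{D_1}(\mu,\cdot)\le s$ on $A$. Cover $A$ by open sets $O_1,O_2,\dots$ of positive finite measure, and put
\[
 \nu=\sum_{j\ge1}2^{-j}\frac{\mu|_{O_j}}{\mu(O_j)}.
\]
This is a probability measure carried by $S\cap\bigcup_jO_j\subset\spt\nu$. Near each point of $A$ it dominates a positive multiple of $\mu$. Hence $\ell^{D_1}(\nu,\cdot)\le s$ on $A$, and $\nu$-null subsets of $A$ are $\mu$-null.

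Given $\beta>1$, apply Theorem~\ref{thm:reduction} to $(X,D_1,\nu)$ with $\varepsilon=1$. We obtain a metric $D_2$ quasisymmetric to $d$ and a Borel set $A'\subset A$ such that $\mu(A\setminus A')=0$ and $\ell^{D_2}(\nu,\cdot)\le2s/\beta$ on $A'$. The set $A'$ is large, and Lemma~\ref{lem:local}(i) gives $\dim^{D_2}A'\le2s/\beta$. Let $\beta\to\infty$.
\end{proof}

Section~\ref{sec:metric} builds a metric from a sequence of partitions, and Section~\ref{sec:reduction} chooses the partitions at random to prove Theorem~\ref{thm:reduction}. Section~\ref{sec:gaps} proves Theorem~\ref{thm:gaps} and Corollary~\ref{cor:main}. Section~\ref{sec:singular} proves Theorem~\ref{thm:singular}. Each of the last three sections ends with a sharpness statement.

\section{Flattened bump functions}\label{sec:metric}

In this section $(X,d)$ is an arbitrary metric space and no measure is involved. We define the weights, construct the bump functions, and then combine the two into a metric.

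\subsection{Scales and weights}

Fix $0<a<1<\beta\le b$, and take $M$ so large that
\begin{equation}\label{eq:M}
 \theta:=M^{-a}\le\tfrac18,\qquad\delta:=3M^{a-1}\le\tfrac1{24}.
\end{equation}
In particular $M\ge8$. For $k\in\Z$ put
\[
 r_k=M^{-k},\qquad t_k=\delta r_k=3\theta^{-1}r_{k+1}.
\]
For $k\ge0$, let $\mathcal P_k$ be a family of pairwise disjoint nonempty sets of diameter at most $r_k$, called \emph{cells}. They need not cover $X$. For $k<0$ let $\mathcal P_k$ be empty. Define
\[
 h_k(x)=\min\{r_k,\dist(x,X\setminus P)\}\quad\text{if }x\in P\in\mathcal P_k,
\]
and $h_k(x)=0$ if $x$ lies in no cell. If no cell contains both $x$ and $y$, then $h_k(x),h_k(y)\le d(x,y)$. It follows that $h_k$ is $1$-Lipschitz. Set
\[
 \psi_k=\min\{1,(h_k/t_k-2)_+\}.
\]
This function is $t_k^{-1}$-Lipschitz, and $\psi_k(x)=1$ if $B(x,3t_k)$ lies in a cell.

Define $W_n:X\to\R$ by $W_n=an$ for $n\le0$ and
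\begin{equation}\label{eq:W}
 W_{n+1}=\min\bigl\{\beta(n+1),\ W_n+a+(b-a)\psi_n\bigr\},\qquad n\ge0.
\end{equation}
Then $an\le W_n\le\beta n$ for $n\ge0$. For all $n\in\Z$,
\begin{equation}\label{eq:increments}
 a\le W_{n+1}-W_n\le b,\qquad W_{n+1}(x)-W_n(x)=a\quad\text{if }\psi_n(x)=0.
\end{equation}
If $d(x,y)\le3r_n$, induction in \eqref{eq:W} gives
\begin{equation}\label{eq:harnack}
 |W_n(x)-W_n(y)|\le b\sum_{k<n}\frac{3r_n}{t_k}
 =b\theta\sum_{j\ge0}M^{-j}\le b.
\end{equation}

\subsection{The bump functions}

\begin{lemma}\label{lem:bump}
For each $n\in\Z$ and $z\in X$ there is a function $v=v_{n,z}:X\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $v=0$ outside $B(z,2r_n)$, and $v(z)-v(y)\ge1/2$ if $d(y,z)\ge r_n$.
\item[(b)] If $m>n$ and $d(x,y)\le r_m$, then $|v(x)-v(y)|\le5\theta^{m-n}$.
\item[(c)] If $d(x,y)\le r_m$ and $\psi_k(x)>0$ for some $k$ with $n<k<m$, then $v(x)=v(y)$.
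\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point $z_P$ in each cell $P$, and let $\varphi_k=\min\{1,h_k/t_k\}$. For a Lipschitz function $u$, define
\[
 F_ku(x)=(1-\varphi_k(x))u(x)+\varphi_k(x)u(z_P)\quad\text{if }x\in P\in\mathcal P_k,
\]
and $F_ku=u$ off the cells. With $\Lambda=\Lip u$, we have
\begin{equation}\label{eq:move}
 |F_ku-u|\le\varphi_k\Lambda r_k.
\end{equation}
On a cell $P$, the identity $F_ku-u(z_P)=(1-\varphi_k)(u-u(z_P))$ shows that $F_ku$ is $(1+1/\delta)\Lambda$-Lipschitz. If no cell contains both $x$ and $y$, then $\varphi_k(x),\varphi_k(y)\le d(x,y)/t_k$, and \eqref{eq:move} gives
\[
 |F_ku(x)-F_ku(y)|\le(1+2/\delta)\Lambda\,d(x,y).
\]
Thus $\Lip F_ku\le3\Lambda/\delta=\theta M\Lambda$.

Put $u_{n+1}=(1-d(\cdot,z)/r_n)_+$, and $u_{k+1}=F_ku_k$ for $k>n$. Since $1/M\le\theta$, induction gives $r_k\Lip u_k\le\theta^{k-n}$. By \eqref{eq:move}, the $u_k$ converge uniformly to a function $v$ with
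\[
 \|v-u_k\|_\infty\le2\theta^{k-n}\qquad(k>n).
\]
Taking $k=m$ proves (b). Taking $k=n+1$ proves the second half of (a).

The value $F_ju(x)$ is a convex combination of values of $u$ at points within distance $r_j$ of $x$. Since $\sum_{j\ge k}r_j<2r_k$, the value $v(x)$ lies between the infimum and the supremum of $u_k$ on $B(x,2r_k)$, for every $k>n$. With $k=n+1$, this gives $0\le v\le1$ and the first half of (a).

In (c) we have $h_k(x)>2t_k$. Hence $B(x,t_k)$ lies in one cell and $\varphi_k=1$ on it, so $u_{k+1}$ is constant on this ball. The ball contains both $B(x,2r_{k+1})$ and $B(y,2r_{k+1})$, because $t_k\ge24r_{k+1}$. Therefore $v(x)=v(y)$.
\end{proof}

\subsection{The metric}

Define
\[
 D(x,y)=\sup_{n\in\Z,\ z\in X}M^{-W_n(z)}\,|v_{n,z}(x)-v_{n,z}(y)|.
\]

\begin{proposition}\label{prop:metric}
The function $D$ is a metric. With $C_0=5M^{2b}$,
\begin{equation}\label{eq:size}
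 C_0^{-1}M^{-W_m(x)}\le D(x,y)\le C_0M^{-W_m(x)}
 \qquad\text{if }r_{m+1}<d(x,y)\le r_m.
\end{equation}
It is quasisymmetric to $d$ with distortion $C\max\{t^a,t^b\}$ and satisfies \eqref{eq:holder}, where $C=C_0^2M^b$.
\end{proposition}

\begin{proof}
Let $r_{m+1}<d(x,y)\le r_m$. The term with $n=m+1$ and $z=x$ is at least $\frac12M^{-W_{m+1}(x)}$. By \eqref{eq:increments}, this gives the lower bound in \eqref{eq:size}.

For the upper bound, consider a nonzero term of the supremum. By Lemma~\ref{lem:bump}(a), $d(x,z)\le3\max\{r_n,r_m\}$. If $n\ge m$, then \eqref{eq:harnack} bounds the term by
\[
 M^{-W_m(z)}\le M^bM^{-W_m(x)}.
\]
If $n<m$, then Lemma~\ref{lem:bump}(c) forces $\psi_k(x)=0$ for $n<k<m$. Hence $W_m(x)\le W_n(x)+b+a(m-n)$ by \eqref{eq:increments}. Now Lemma~\ref{lem:bump}(b) and \eqref{eq:harnack} bound the term by
\[
 5M^bM^{-W_n(x)-a(m-n)}\le5M^{2b}M^{-W_m(x)}.
\]
This proves \eqref{eq:size}. So $D$ is finite and separates points, and as a supremum of pseudometrics it is a metric. Since $am\le W_m\le\beta m$ for $m\ge0$, we also get \eqref{eq:holder}.

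Finally, let $r_{m'+1}<d(x,y')\le r_{m'}$ and $t=d(x,y)/d(x,y')$. Then $M^{m'-m}<Mt$, and \eqref{eq:increments} gives
\[
 \frac{D(x,y)}{D(x,y')}\le C_0^2M^{W_{m'}(x)-W_m(x)}
 \le C_0^2\max\{(Mt)^a,(Mt)^b\}.\qedhere
\]
\end{proof}

We record a direct consequence of \eqref{eq:size}:
\begin{equation}\label{eq:balls}
 B_D\bigl(x,C_0^{-1}M^{-W_n(x)}\bigr)\subset B_d(x,r_n)
 \subset B_D\bigl(x,2C_0M^{-W_n(x)}\bigr).
\end{equation}

\section{Proof of the dimension-reduction theorem}\label{sec:reduction}

\subsection{Local dimension and random partitions}

The first lemma is standard. We include the proof because $X$ is arbitrary.

\begin{lemma}\label{lem:local}
Let $0\le s<\infty$.
\begin{enumerate}
\item[(i)] If $A\subset S$ is separable and $\ell(\mu,\cdot)\le s$ on $A$, then $\dim A\le s$.
\item[(ii)] If $\dim E\le s$, then $E$ is separable and $\ell(\mu,x)\le s$ for $\mu$-almost every $x\in E$.
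\end{enumerate}
\end{lemma}

\begin{proof}
A set of finite dimension is separable. A separable set is covered by countably many open sets of finite measure, and restricting $\mu$ to an open set does not change its local dimensions there. So we may assume that $\mu$ is finite. Fix $t>s$.

(i) In the Hausdorff case, each $x\in A$ has arbitrarily small radii $r$ with $\mu(B(x,r))\ge r^t$. The $5r$-covering lemma \cite[Theorem~1.2]{H} gives $\mathcal H^t(A)\le10^t\mu(X)$. In the packing case, $A$ is the union of the sets
\[
 A_j=\{x\in A:\mu(B(x,r))\ge r^t\text{ for all }r<1/j\}.
\]
For $r<1/j$, a $2r$-separated subset of $A_j$ has at most $\mu(X)r^{-t}$ points. So $A_j$ has upper box dimension at most $t$.

(ii) In the Hausdorff case, let $E_j$ consist of the $x\in E$ with $\mu(B(x,r))\le r^t$ for all $r<1/j$. A set $V$ of diameter less than $1/j$ that meets $E_j$ has outer measure at most $(\diam V)^t$. As $\mathcal H^t(E)=0$, each $E_j$ is null. In the packing case, we may assume that $E$ has upper box dimension less than some $t'<t$. Cover $E$ by $O(2^{nt'})$ sets of diameter less than $2^{-n}$. Then the points $x\in E$ with $\mu(B(x,2^{-n}))<2^{-nt}$ form a set of outer measure $O(2^{-n(t-t')})$, and the Borel--Cantelli lemma applies.
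\end{proof}

Let $\nu$ be a probability measure carried by its support. That support is separable, since disjoint balls centered in it have positive measure. For $x\in\spt\nu$, put
\[
 L_k(x)=-\log_M\nu(B(x,r_k)),\qquad\kappa=24\delta\log M=72M^{a-1}\log M.
\]
Thus $0\le L_k\le L_{k+1}$, and $\kappa\to0$ as $M\to\infty$. The next lemma is a version of \cite[Lemma~3.2]{QW}.

\begin{lemma}\label{lem:partition}
There are random families $\mathcal P_k$, $k\ge0$, as in Section~\ref{sec:metric}, and random variables $J_k(x)\in\{0,1\}$, $x\in\spt\nu$, with the following properties. The $J_k(x)$ are independent in $k$ and jointly measurable in $x$ and the sample. If $J_k(x)=0$, then $\psi_k(x)=1$. For $0\le m\le n$,
\begin{equation}\label{eq:telescope}
 \sum_{k=m}^{n-1}\E J_k(x)\le\kappa\,(L_n(x)-L_m(x)).
\end{equation}
\end{lemma}

\begin{proof}
Use independent randomness at different levels. At level $k$, take $R$ uniform in $[r_k/4,r_k/2]$ and points $Z_1,Z_2,\dots\in\spt\nu$ with law $\nu$, all independent. The cells are the nonempty sets of the form
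\[
 B(Z_i,R)\setminus\bigcup_{j<i}B(Z_j,R).
\]
Let $t=3t_k\le r_k/8$. Put $J_k(x)=0$ if some $Z_i$ lies in $B(x,R+t)$ and the first such point lies in $B(x,R-t)$. Otherwise put $J_k(x)=1$. Joint measurability follows from the separability of $\spt\nu$. If $J_k(x)=0$, then $B(x,t)$ lies in $B(Z_i,R)$ and misses all earlier balls, so $\psi_k(x)=1$.

Write $f(r)=\log\nu(B(x,r))$. Conditionally on $R$, the probability that $J_k(x)=1$ is
\[
 1-e^{f(R-t)-f(R+t)}\le f(R+t)-f(R-t).
\]
Averaging over $R$ and using the monotonicity of $f$, we get
\[
 \E J_k(x)\le\frac{8t}{r_k}\bigl(f(r_k)-f(r_k/8)\bigr)
 \le\kappa\,(L_{k+1}(x)-L_k(x)).
\]
Summation gives \eqref{eq:telescope}.
\end{proof}

\subsection{Dividing the local dimension}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Choose $M$ so that \eqref{eq:M} holds and
\begin{equation}\label{eq:kappa}
 b\kappa s\le\min\{b-\beta,\ \beta\varepsilon/(1+\varepsilon)\}.
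\end{equation}
Apply Lemma~\ref{lem:partition} with $\nu=\mu$. For each $x\in S$, the strong law for independent bounded variables gives, almost surely,
\[
 \sum_{k<n}(J_k(x)-\E J_k(x))=o(n).
\]
By Fubini's theorem we can fix the families $\mathcal P_k$ so that this holds for $\mu$-almost every $x$. Let $D$ be the metric of Proposition~\ref{prop:metric}. Fix such a point $x$ and omit it from the notation.

The lower and upper limits of $L_n/n$ are $\lH^d$ and $\lP^d$. By \eqref{eq:balls} and \eqref{eq:increments}, those of $L_n/W_n$ are $\lH^D$ and $\lP^D$. Since $W_n\le\beta n$, we have $\lH^D\ge\lH^d/\beta$.

Solving the recursion \eqref{eq:W} gives
\[
 W_n=\min_{0\le m\le n}\Bigl(\beta m+\sum_{k=m}^{n-1}\bigl(a+(b-a)\psi_k\bigr)\Bigr).
\]
Each summand is at least $b-bJ_k$. By \eqref{eq:telescope} and the choice of $x$,
\[
 \sum_{k=m}^{n-1}J_k\le\kappa(L_n-L_m)+o(n)
\]
uniformly in $0\le m\le n$. Hence
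\begin{equation}\label{eq:deficit}
 \beta n-W_n\le\max_{0\le m\le n}\bigl(b\kappa(L_n-L_m)-(b-\beta)(n-m)\bigr)+o(n).
\end{equation}

Suppose that $\alpha=\lH^d\le s$. Then $L_m\ge\alpha m-o(n)$ uniformly in $0\le m\le n$. Along a subsequence on which $L_n/n\to\alpha$, we therefore have
\[
 L_n-L_m\le\alpha(n-m)+o(n)\qquad(0\le m\le n).
\]
By \eqref{eq:kappa} and \eqref{eq:deficit}, $W_n=\beta n-o(n)$ along this subsequence. This proves \eqref{eq:redH}.

If $\lP^d\le s$, then $L_n\le sn+o(n)$. The same two inequalities give
\[
 W_n\ge(\beta-b\kappa s)n-o(n)\ge\frac{\beta n}{1+\varepsilon}-o(n)
\]
along the whole sequence, which proves \eqref{eq:redP}. The last assertion of the theorem follows from \eqref{eq:redH} and Lemma~\ref{lem:local}.
\end{proof}

\subsection{Sharpness of the exponents}

\begin{proposition}\label{prop:exponents}
Let $\mathcal L$ be Lebesgue measure on $[0,1]$, and use the upper convention. Let $D$ be quasisymmetric to the usual metric with distortion $\eta$, and let $C\ge1$ and $\beta>1$.
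\begin{enumerate}
\item[(i)] If $\eta(t)\le Ct$ for $t\le1$, then $\dimH^D\mathcal L\ge1$.
\item[(ii)] If $\eta(t)\le Ct^\beta$ for $t\ge1$, then $\dimH^D\mathcal L>1/\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Comparing $y$ with a point at distance $1/2$ from $x$ shows that $D(x,y)\le C'|x-y|$. So Lebesgue null sets are $\mathcal H^1_D$-null, whereas $\mathcal H^1_D([0,1])\ge D(0,1)>0$.

(ii) For an interval $I$, put $\Theta(I)=|I|^{-\beta}\diam_DI$. If $J\subset I$, take $x,y\in J$ with $|x-y|=|J|/2$. Then
\[
 \diam_DI\le2C(2|I|/|J|)^\beta D(x,y),
\]
so $\Theta(J)\ge\Theta(I)/K$ with $K=2^{\beta+1}C$. Choose an integer $N$ with $N^{\beta-1}\ge2K$. By the triangle inequality, each closed $N$-adic interval $I$ has a child $J$ with $\diam_DJ\ge N^{-1}\diam_DI$, and hence with $\Theta(J)\ge2K\Theta(I)$. Mark one such child of each $I$.

Let $I_n$ be the $N$-adic interval of length $N^{-n}$ containing $x$, and let $j_n$ be the number of marked intervals among $I_1,\dots,I_n$. The two estimates give $\Theta(I_n)\ge K^{-1}2^{j_n}\Theta(I_0)$. For almost every $x$ we have $j_n/n\to1/N$. If $|x-y|\ge N^{-n}$, then $\diam_DI_n\le2CD(x,y)$. Thus, for a constant $c>0$,
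\[
 \mathcal L\bigl(B_D(x,c\,2^{j_n}N^{-\beta n})\bigr)\le2N^{-n}.
\]
It follows that $\lH^D(\mathcal L,x)\ge(\beta-N^{-1}\log_N2)^{-1}$ almost everywhere. Now apply Lemma~\ref{lem:local}(ii).
\end{proof}

\section{Gaps and local dimension}\label{sec:gaps}

\subsection{Proof of Theorem~\ref{thm:gaps}}

The function $r\mapsto T_\Phi(x,r)$ is continuous and strictly decreasing, and it tends to infinity as $r\downarrow0$. So in each part it suffices to prove an inclusion between balls.

\begin{proof}[Proof of (i)]
Let $\eta$ be the distortion of $D$, and put $\Phi(u)=\max\{1,\log_2\eta(3u)\}$. At an isolated point of $X$ that lies in $S$, both local dimensions vanish. Otherwise choose $y_0$ with $0<d(x,y_0)<1$, and let $r_0=d(x,y_0)/3$. For $0<t\le2r_0$, the quantity
\[
 \rho(t)=\inf\{D(x,y):d(x,y)>t\}
\]
is positive, finite and nondecreasing.

Let $t\le r_0$. There is a point $y'$ with $2t<d(x,y')\le3t\gamma(x,2t)$. Comparing $y'$ with an arbitrary $y$ such that $d(x,y)>t$, we find
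\[
 \log_2\rho(2t)-\log_2\rho(t)\le\Phi(\gamma(x,2t)).
\]
For $r<r_0$, integrate this against $dt/t$ over $[r/2,r_0]$ to get
\[
 \int_{r/2}^r\log_2\rho(t)\,\frac{dt}t\ge-T_\Phi(x,r)-C_x,
\]
where $C_x$ does not depend on $r$. If $d(x,y)\ge r$, the left side is at most $\log D(x,y)$. Hence
\[
 B_D\bigl(x,e^{-T_\Phi(x,r)-C_x}\bigr)\subset B_d(x,r),
\]
which proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Call $Q\subset X$ a \emph{cluster} if $\diam Q>0$ and
\[
 g(Q):=\frac{\min\{1,\dist(Q,X\setminus Q)\}}{\diam Q}\ge4.
\]
If a cluster $Q$ meets a cluster $Q'$ and is not contained in it, then $\diam Q\ge4\diam Q'$. Therefore two clusters are nested or disjoint, and only finitely many contain two given distinct points. Put
\[
 \omega(Q)=(3g(Q))^{-\Phi(3g(Q))},\qquad
 \Pi(x,y)=\prod_{Q\ni x,y}\omega(Q),\qquad q=\Pi\,d,
\]
with $q(x,x)=0$. Let $D(x,y)$ be the infimum of $\sum_iq(x_{i-1},x_i)$ over finite chains from $x$ to $y$.

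\medskip
\noindent\emph{Claim 1. We have $\frac23q\le D\le q$, so $D$ is a metric.}
\medskip

Only the lower bound needs proof. Fix a chain from $x$ to $y\ne x$. Let $Q_0$ be the smallest cluster containing $x$ and $y$, or $Q_0=X$ if there is none. Suppose that some step of the chain leaves $Q_0$. Its $d$-length is at least $d(x,y)$, and every cluster containing both its ends contains $Q_0$. So this step alone costs at least $q(x,y)$.

Suppose instead that the chain stays in $Q_0$. Partition $Q_0$ into \emph{blocks}: the maximal clusters properly contained in $Q_0$, and the remaining singletons. The points $x$ and $y$ lie in different blocks. Call a step between different blocks a \emph{jump}. A jump has weight $\Pi(x,y)$, and its $d$-length is at least four times the diameter of each of its two blocks. The jumps cut the chain into runs, each contained in one block. Every run is adjacent to a jump, and every jump to two runs. Hence $d(x,y)$ is at most $3/2$ times the total $d$-length of the jumps. This proves Claim~1.

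\medskip
\noindent\emph{Claim 2. The metric $D$ is quasisymmetric to $d$.}
\medskip

Let $t=d(x,y)/d(x,z)$. Then $q(x,y)/q(x,z)\le t\prod\omega(Q)^{-1}$, where the product is over the clusters that contain $x$ and $z$ but not $y$. Each of them satisfies
\[
 4\le g(Q)\le t,\qquad d(x,z)\le\diam Q\le d(x,y)/4.
\]
There are none if $t<4$, and at most $\log_4t$ otherwise. Thus $q(x,y)/q(x,z)$ is bounded by a finite nondecreasing function of $t$ that equals $t$ for $t<4$. Such a function is dominated by a homeomorphism of $[0,\infty)$, so Claim~2 follows from Claim~1.

\medskip
\noindent\emph{Claim 3. If $r=d(x,y)\in(0,1)$, then $T_\Phi(x,r)\le\Phi(9)\log(1/q(x,y))$.}
\medskip

Let $K$ be the closure of the set of distances $d(x,z)$ lying in $[r,1]$, together with the point $1$. Then $\gamma(x,t)=1$ for all but countably many $t\in K$. On a component $(u,v)$ of $[r,1]\setminus K$, we have $\gamma(x,t)=v/t\le v/u$. So $K$ and the components with $v/u<9$ together contribute at most $\Phi(9)\log(1/r)$ to $T_\Phi(x,r)$.

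If $v/u\ge9$, then $Q=\{z:d(x,z)\le u\}$ contains $x$ and $y$, and $g(Q)\ge(v-u)/(2u)\ge4$. Thus $Q$ is a cluster with $3g(Q)\ge v/u$. The component contributes at most
\[
 \Phi(v/u)\log(v/u)\le\log(1/\omega(Q)).
\]
Different components give different clusters. Hence
\[
 T_\Phi(x,r)\le\Phi(9)\log(1/r)+\log(1/\Pi(x,y)),
\]
and Claim~3 follows because $\Phi(9)\ge1$.

\medskip
Claims 1 and 3 give $B_d(x,r)\subset B_D(x,e^{-T_\Phi(x,r)/\Phi(9)})$ for $0<r<1$. This proves (ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

We always have $\lambda^\Phi\le\ell^d$. If $x\in U$, then $T_\Phi(x,r)\le\Phi(G(x)+1)\log(1/r)+O(1)$, and so
\begin{equation}\label{eq:up}
 \ell^d(\mu,x)\le\Phi(G(x)+1)\,\lambda^\Phi(\mu,x)\qquad(x\in U\cap S).
\end{equation}
Outside $U$, a single gauge removes the dimension altogether.

\begin{lemma}\label{lem:nonup}
If $A\subset S\setminus U$ is a separable Borel set, there is a gauge $\Phi$ such that $\lambda^\Phi(\mu,x)=0$ for $\mu$-almost every $x\in A$.
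\end{lemma}

\begin{proof}
The measure $\mu|_A$ is $\sigma$-finite, so there is a finite measure $\nu$ on $A$ with the same null sets. For $x\in A$ and $j\ge1$, let $n_j(x)$ be the least $n\ge1$ with $\gamma(x,2^{-n})\ge2^{j+1}$. It exists because $G(x)=\infty$ and $t\gamma(x,t)$ is nondecreasing. It is Borel in $x$, nondecreasing in $j$, and larger than $j$. We have $\gamma(x,t)\ge2^j$ for $2^{-n_j}\le t\le2^{1-n_j}$. Hence, for any gauge,
\[
 T_\Phi(x,r)\ge\Phi(2^j)\log2\qquad\text{if }r\le2^{-n_j(x)}.
\]
Choose $c_j>0$ so that
\[
 \nu\bigl\{x:-\log\mu(B(x,2^{-n_{j+1}(x)}))>c_j\bigr\}\le2^{-j},
\]
and then a gauge with $\Phi(2^j)\ge jc_j$ for all $j$. By the Borel--Cantelli lemma, for almost every $x\in A$ and all large $j$,
\[
 \frac{-\log\mu(B(x,r))}{T_\Phi(x,r)}\le\frac1{j\log2}
 \qquad\text{for }2^{-n_{j+1}(x)}\le r\le2^{-n_j(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
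(i) If $\dim^d\mu<\infty$, then $\dimC\mu=0$ by the dichotomy. Conversely, \eqref{eq:criterion} and \eqref{eq:up} bound $\ell^d$ on a large separable set, and Lemma~\ref{lem:local}(i) applies.

(ii) Necessity follows from \eqref{eq:criterion} and \eqref{eq:up}. For sufficiency, the given set has a subset of positive measure that either misses $U$ or has $\ell^d$ bounded on it. Use Lemma~\ref{lem:nonup} in the first case and $\Phi\equiv1$ in the second.

(iii) Suppose that $\dim^D\mu=0$. Sets of full measure in $S$ are dense in $S$, so Lemma~\ref{lem:local}(ii) shows that $S$ is separable and that $\ell^D=0$ almost everywhere. By Theorem~\ref{thm:gaps}(i) and \eqref{eq:up}, $\ell^d=0$ almost everywhere in $U$. Conversely, under the stated conditions, the gauge of Lemma~\ref{lem:nonup} for $A=S\setminus U$ has $\lambda^\Phi=0$ almost everywhere in $S$. Apply Theorem~\ref{thm:gaps}(ii) and Lemma~\ref{lem:local}(i).
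\end{proof}

\subsection{The gauge cannot be eliminated}

\begin{proposition}\label{prop:nonborel}
Use the upper convention. There is a compact ultrametric space $X$ on which the probability measures with $\dimC\mu=0$ do not form a Borel set in the weak topology. This remains true if metrics are required to be defined only on $\spt\mu$.
\end{proposition}

\begin{proof}
Write $\N=\{1,2,\dots\}$. For $u=(u_1,\dots,u_k)\in\N^k$, $k\ge1$, put
\[
 N=2^ku_1\cdots u_k,\qquad n_j=\frac N{2^ju_j},\qquad n=\sum_{j=1}^kn_j\le N.
\]
Let $(X_u,\mu_u)$ be a space as in Example~2 whose ratios $\rho_m/\rho_{m+1}$ and branching numbers have period $n$. We require that in each period the ratio $2^j$ occurs $n_j$ times and the branching numbers have product $2^N$.

Put $\widetilde\Phi(j)=\int_1^{2^j}\Phi(t)\,dt/t$. Over one period, $T_\Phi$ increases by $\sum_jn_j\widetilde\Phi(j)$ and $-\log\mu_u(B(x,r))$ increases by $N\log2$. So at every point of $X_u$,
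\begin{equation}\label{eq:periodic}
 \lambda^\Phi(\mu_u,x)=\Bigl(\sum_{j=1}^k\frac{\widetilde\Phi(j)}{2^ju_j}\Bigr)^{-1}\log2.
\end{equation}

Number the sequences $u$ by $i(u)=1,2,\dots$, and rescale $X_u$ to diameter $2^{-i(u)}$. Let $X$ be the disjoint union of these spaces and a point $o$. Put $X_u$ at distance $2^{-i(u)}$ from $o$ and from every later $X_{u'}$. This is a compact ultrametric space. For a set $\mathcal U$ of sequences, let $\mu_{\mathcal U}$ be the normalization of
\[
 \delta_o+\sum_{u\in\mathcal U}2^{-i(u)}\mu_u .
\]
Formula \eqref{eq:periodic} holds for $\mu_{\mathcal U}$ on $X_u$ when $u\in\mathcal U$, whether gaps are computed in $X$ or in the support. At the atom $o$, the local dimension is zero.

By Theorem~\ref{thm:main}, $\dimC\mu_{\mathcal U}=0$ exactly when, for some gauge, the sums in \eqref{eq:periodic} are bounded below on $\mathcal U$ by some $c>0$. This is equivalent to:
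\begin{equation}\label{eq:tree}
 \text{there is }\phi\in\N^\N\text{ such that each }u\in\mathcal U\text{ has }u_j\le\phi(j)\text{ for some }j.
\end{equation}
Indeed, given $\Phi$ and $c$, take $\phi(j)=\lceil\widetilde\Phi(j)/c\rceil$. Given $\phi$, take a gauge with $\widetilde\Phi(j)\ge2^j\phi(j)$.

For a tree $\mathcal T$ of finite sequences in $\N$, let $\mathcal U(\mathcal T)$ consist of those $u$ for which no $w\in\mathcal T$ of the same length has $w_j<u_j$ for all $j$. An infinite branch of $\mathcal T$ witnesses \eqref{eq:tree}. Conversely, if $\phi$ is a witness, then $(\phi(1)+1,\dots,\phi(k)+1)\notin\mathcal U(\mathcal T)$ for every $k$. So $\mathcal T$ has nodes of every length bounded termwise by $\phi$, and K\"onig's lemma gives an infinite branch.

Whether $u\in\mathcal U(\mathcal T)$ depends on finitely many nodes, so $\mathcal T\mapsto\mu_{\mathcal U(\mathcal T)}$ is continuous. The trees with an infinite branch form a complete analytic set \cite[Theorem~27.1]{Ke}, which is not Borel. The proposition follows.
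\end{proof}

\section{Singular quasisymmetric maps of metric spaces}\label{sec:singular}

\subsection{Proof of Theorem~\ref{thm:singular}}

We apply Lemma~\ref{lem:partition} to an auxiliary measure built from covers of $A$, and replace the strong law by a large deviation estimate. Assume that $A\ne\varnothing$. Put
\[
 a=\tau=\tfrac14\min\{p,1\},\qquad\sigma=s+\tau,
\]
and choose $\beta=b>1$ with $\sigma/(b\tau)\le p$. Since $\kappa=72M^{\tau-1}\log M$ and $(1-\tau)^2>1-2\tau$, we can take $M$ so large that \eqref{eq:M} holds and
\begin{equation}\label{eq:Mlarge}
 \kappa\le1,\qquad e^{\sigma+1}\kappa^{1-\tau}\le M^{2\tau-1}.
\end{equation}

\begin{lemma}\label{lem:covers}
There are nonempty sets $Y_n\subset X$, $n\ge1$, with $\#Y_n\le M^{\sigma n}$, such that each $x\in A$ lies in $\bigcup_{z\in Y_n}B(z,r_n)$ for infinitely many $n$. If $\dim=\dimP$, this can be arranged for all $n\ge n(x)$.
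\end{lemma}

\begin{proof}
In the Hausdorff case, cover $A$, for each $j\ge1$, by balls $B(z_i,r_{n_i})$ with $n_i\ge j$ and $\sum_ir_{n_i}^\sigma\le2^{-j}$. Let $Y_n$ consist of the centers of all these balls of radius $r_n$. Then $\#Y_n\,r_n^\sigma\le1$.

In the packing case, write $A$ as an increasing union of sets $A_j$ of upper box dimension less than $\sigma$. Choose $n_1<n_2<\cdots$ so that $A_j$ is covered by at most $M^{\sigma n}$ balls of radius $r_n$ whenever $n\ge n_j$. For $n_j\le n<n_{j+1}$, let $Y_n$ be the set of centers of such a cover.

In both cases, replace an empty or undefined $Y_n$ by a singleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Apply Lemma~\ref{lem:partition} to
\[
 \nu=\sum_{n\ge1}\frac{2^{-n}}{\#Y_n}\sum_{z\in Y_n}\delta_z .
\]
For $z\in Y_n$ we have $L_n(z)\le(\sigma+1)n$. Put $\Sigma_n(z)=\sum_{k=0}^{n-1}J_k(z)$. Independence and \eqref{eq:telescope} give
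\[
 \E\,\kappa^{-\Sigma_n(z)}
 \le\exp\Bigl(\kappa^{-1}\sum_{k=0}^{n-1}\E J_k(z)\Bigr)\le e^{(\sigma+1)n}.
\]
Call $z\in Y_n$ \emph{bad} at level $n$ if $\Sigma_n(z)\ge(1-\tau)n$, and \emph{good} otherwise. By Markov's inequality and \eqref{eq:Mlarge}, $z$ is bad with probability at most $M^{(2\tau-1)n}$. So the expected number of bad points at level $n$ is at most $M^{(\sigma-1+2\tau)n}$. By Markov's inequality and the Borel--Cantelli lemma, we can fix the families $\mathcal P_k$ so that, for all large $n$, the number of bad points is at most
\[
 M^{(\sigma-1+3\tau)n}\le M^{(s-1+p)n}.
\]
Let $F$ be the set of points that lie, for infinitely many $n$, in a ball $B(z,r_n)$ with $z$ bad at level $n$. This set is Borel. It is empty if $s-1+p<0$, and otherwise $\dimH^dF\le s-1+p$.

Let $D$ be the metric of Proposition~\ref{prop:metric}. Since $\beta=b$, the recursion \eqref{eq:W} gives
\[
 W_n=\sum_{k=0}^{n-1}(a+(b-a)\psi_k).
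\]
If $z$ is good at level $n$, then $W_n(z)\ge b\tau n$, so $\diam_DB_d(z,r_n)\le4C_0M^{-b\tau n}$ by \eqref{eq:balls}. Let $E_n$ be the union of these balls, of which there are at most $M^{\sigma n}$.

In the Hausdorff case, $A\setminus F\subset\limsup_nE_n$. This set is $\mathcal H^t_D$-null for every $t>\sigma/(b\tau)$, because $\sum_nM^{(\sigma-b\tau t)n}<\infty$. In the packing case, $A\setminus F\subset\bigcup_j\bigcap_{n\ge j}E_n$, and each intersection has upper box dimension at most $\sigma/(b\tau)$ in the metric $D$. In both cases $\dim^D(A\setminus F)\le p$.
\end{proof}

\subsection{Sharpness of the exceptional set}

For the cube, \cite[Proposition~5.5]{QW} shows that the exceptional set has dimension at least $n-1$ if the rest is compressed below dimension one. For quasisymmetric maps the inequality is strict, and this holds in every real dimension.

\begin{proposition}\label{prop:sharp}
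Let $s\ge1$, let $Y$ be a compact Ahlfors $(s-1)$-regular space, and let $X=[0,1]\times Y$, so that $\dimH X=\dimP X=s$. If $D$ is quasisymmetric to the product metric $d$ and $\dimH^dF\le s-1$, then $\dimH^D(X\setminus F)\ge1$.
\end{proposition}

\begin{proof}
Let $m$ be an Ahlfors regular measure on $Y$, and write $I_y=[0,1]\times\{y\}$. Fix $\varepsilon>0$. For each $j$, cover $F$ by balls whose radii $\rho_i$ satisfy $\sum_i\rho_i^{s-1+\varepsilon}\le2^{-j}$. Let $g_j(y)$ be the sum of $\rho_i^\varepsilon$ over those balls that meet $I_y$. Then $\int g_j\,dm\le C2^{-j}$, so $g_j\to0$ almost everywhere. Hence $\mathcal H^\varepsilon(F\cap I_y)=0$ for $m$-almost every $y$. Letting $\varepsilon\to0$ along a sequence, we find $y$ with $\dimH^d(F\cap I_y)=0$.

A quasisymmetric map of a segment is H\"older continuous \cite[Corollary~11.5]{H}, so $\dimH^D(F\cap I_y)=0$. Since $I_y$ is connected, $\dimH^DI_y\ge1$. Therefore $\dimH^D(I_y\setminus F)\ge1$.
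\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} D. Bate and T. Orponen, \emph{On the conformal dimension of product measures}, Proc. Lond. Math. Soc. \textbf{117} (2018); arXiv:1704.07215.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{CP} M. Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 495--548.

\bibitem{FRT} J. Fakcharoenphol, S. Rao and K. Talwar, \emph{A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. \textbf{69} (2004), 485--497.

\bibitem{H} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{K06} L. V. Kovalev, \emph{Conformal dimension does not assume values between zero and one}, Duke Math. J. \textbf{134} (2006), 1--13.

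\bibitem{K26} L. V. Kovalev, \emph{Dimension reduction by bi-H\"older maps}, arXiv:2611.11482.

\bibitem{MT} J. Miller and Y. Tian, \emph{The conformal dimension of the Brownian tree is one}, arXiv:2604.25769.

\bibitem{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. \textbf{259} (2010), 731--779.

\bibitem{O} T. Orponen, \emph{Every locally finite Borel measure on $\R$ has conformal dimension zero}, arXiv:1705.04961.

\bibitem{P} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{14} (1989), 177--212.

\bibitem{QW} H. Qiu and Q. Wang, \emph{Conformal dimension of measures and quasisymmetric dimension reduction}, arXiv:2608.12873.

\bibitem{R} M. Romney, \emph{Singular quasisymmetric mappings in dimensions two and greater}, Adv. Math. \textbf{351} (2019), 479--494.

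\bibitem{TV} D. A. Trotsenko and J. V\"ais\"al\"a, \emph{Upper sets and quasisymmetric maps}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 465--488.

\bibitem{T} P. Tukia, \emph{Hausdorff dimension and quasisymmetric mappings}, Math. Scand. \textbf{65} (1989), 152--160.

\end{thebibliography}
\end{document}
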